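\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\op}[1]{\left\|#1\right\|_{p\to p}}
\newcommand{\Err}[1]{\mathcal{E}(#1,S_X(\Phi))_p}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{property}{Property}

\begin{document}

\title{Sharp $L^p$ Error Estimates for Approximation by Wendland Functions on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate at which scattered translates of a Wendland function approximate in $L^2$ is governed by the decay of its Fourier transform. We show that in $L^p$ the singularity on the boundary of the support matters as well, and we determine the exact worst-case order of approximation for every dimension, every $1\le p\le\infty$, and every degree of smoothness of the target. The upper bounds prove a conjecture of J.~P.~Ward, with a larger exponent. The matching lower bounds hold for arbitrarily small perturbations of a grid. In odd dimensions $d\ge3$ they show that the $L^2$ rates do not extend to any $p\neq2$.
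\end{abstract}

\section{Introduction}

The Wendland functions $\Phi_{d,k}$ are widely used radial basis functions (RBFs), because they are positive definite, compactly supported, and cheap to evaluate. In the non-stationary setting the RBF is held fixed, and one asks how fast its translates by a set $X$ approximate a given function as the fill distance $h$ of $X$ tends to zero. The Fourier transform of $\Phi_{d,k}$ decays like $|\omega|^{-\tau}$, where $\tau=d+2k+1$. One therefore expects an error of size $h^{\min\{s,\tau\}}$ for functions with $s$ derivatives.

In $L^2$ this is correct, by Schaback's doubling argument \cite{Sch} and the estimates of Narcowich, Ward and Wendland \cite{NWW1,NWW2}. Recent refinements of that theory, including inverse and saturation theorems, can be found in \cite{HR1,KSW,Wz}. For smooth functions and $p>2$ it gives the order $\tau-d(1/2-1/p)$. A direct approach to $L^p$ estimates was developed by DeVore and Ron \cite{DR} for Green's functions. J.~P.~Ward \cite{Ward} adapted it to $\Phi_{d,k}$ and obtained, for $p<\infty$, the order $2k$ when $d$ is odd and $s=2d+2k+2$, or when $d=1$ and $s=\tau$. He conjectured that the order $2k$ holds with $s=\tau$ in all dimensions. Full $L^p$ orders are known for Mat\'ern kernels and certain related functions \cite{Jo,Bej,HRW}. Wendland functions, however, are singular on the unit sphere as well as at the origin. Hangelbroek and Rieger \cite{HR2} recently identified this as an obstacle to their $L^p$ theory, and they modified the kernels in order to remove it.

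In this paper we treat the unmodified functions, and we find that the singularity on the sphere changes the answer. The worst-case $L^p$ error for functions of smoothness $s$ has the exact order
\[
 \rho(s)=\kappa\min\{1,s/\sigma\},
\]
where $\kappa$ and $\sigma$ are listed in Table \ref{tab}. For example, for $\Phi_{3,1}$ the order is $\min\{s,6\}$ in $L^2$, but it is $\min\{4s/5,6\}$ in $L^1$ and $\min\{10s/13,5\}$ in $L^\infty$. The upper bound is Theorem \ref{th:upper} and the lower bound is Theorem \ref{th:lower}. On the Besov spaces $B^s_{p,1}$ they agree up to constants, except that a factor $\sqrt{\log(1/h)}$ separates them when $p=1$, $s<\sigma$ and $d\ge3$ is odd.

\begin{table}[ht]
\centering
\caption{The exponents for $\Phi_{d,k}$, with $\tau=d+2k+1$ and $\theta=|1/2-1/p|$}\label{tab}
\smallskip
\begin{tabular}{l l l l}
\hline\hline
Dimension & Range & $\kappa$ & $\sigma$\\ \hline
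$d=1$ & all $p$ & $\tau$ & $\tau$\\ \hline
$d\ge3$ odd & $p\le2$ & $\tau$ & $\tau+d\theta$\\
 & $p\ge2$ & $\tau-(d-1)\theta$ & $\tau+\theta$\\ \hline
$d$ even & $p\le2$ & $\tau$ & $\tau+((d-1)\theta-1/2)_+$\\
 & $p\ge2$ & $\tau-((d-1)\theta-1/2)_+$ & $\tau$\\
\hline\hline
\end{tabular}
\end{table}

We first describe the Fourier transform of the RBF and its reciprocal. Both contain the wave multiplier $e^{i|\omega|}$, and the number $(d-1)\theta$ in the table is the classical loss of derivatives for that multiplier, due to Miyachi \cite{Mi} and Peral \cite{Pe}. In Section 2 we prove the upper bounds by applying the scheme of DeVore and Ron to each frequency band. We then give a general method for lower bounds, in which the centers are placed at the zeros of a rapidly oscillating function. Section 3 supplies the oscillating functions. The focusing waves and random signs used there are standard tests for Fourier multipliers; our contribution is to convert them into sets of centers.

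\subsection{Notation and Definitions}

We write $\hat f(\omega)=\int f(x)e^{-ix\cdot\omega}dx$, $\jb{f,g}=\int fg$, and $\jb{x}=(1+|x|^2)^{1/2}$. Balls $B(x,r)$ are closed, and radial Fourier transforms are regarded as functions of $r=|\omega|$. Throughout,
\[
 1\le p\le\infty,\qquad 1/p+1/q=1,\qquad \theta=|1/2-1/p|=|1/2-1/q|.
\]
The positive constants $c,C$ never depend on the set of centers or on the scale parameters $h,\lambda,L,R$. An estimate containing the exponent $N$ holds for every large $N$.

For $X\subset\R^d$, let $h_X=\sup_x\inf_{\xi\in X}|x-\xi|$, let $S_X(\Phi)$ be the linear span of the functions $\Phi(\cdot-\xi)$, $\xi\in X$, and put
\[
 \Err{f}=\inf_{S\in S_X(\Phi)}\norm{f-S}_p .
\]
When $p=\infty$, the target $f$ is assumed to be continuous and to vanish at infinity. For $0<\varepsilon\le1/4$, an \emph{$\varepsilon$-grid of step $h$} is a set $\{\xi_j:j\in\mathbb Z^d\}$ with $|\xi_j-hj|\le\varepsilon h$. Such a set is quasi-uniform, and its fill distance is comparable to $h$.

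Fix a smooth nonincreasing $\beta_0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set $\beta(r)=\beta_0(r)-\beta_0(2r)$. Let $P_1$ be the operator with Fourier multiplier $\beta_0(r)$, and for $\lambda>1$ let $P_\lambda$ have the multiplier $\beta(r/\lambda)$. With $\lambda$ running over the dyadic numbers $1,2,4,\dots$, the Besov norms are
\[
 \norm{f}_{B^s_{p,1}}=\sum_\lambda\lambda^s\norm{P_\lambda f}_p,\qquad
 \norm{f}_{B^s_{p,\infty}}=\sup_\lambda\lambda^s\norm{P_\lambda f}_p .
\]
The Bessel potential space $L^{s,p}$, normed by $\norm{(1-\Delta)^{s/2}f}_p$, satisfies $B^s_{p,1}\subset L^{s,p}\subset B^s_{p,\infty}$ \cite[Chapter 6]{BL}.

We use two classical inequalities. Nikolskii's inequality says that $\norm{u}_\infty\le C\lambda^{d/q}\norm{u}_q$ if $\hat u$ is supported in $B(0,2\lambda)$, with $C$ independent of $q$. Khintchine's inequality says that, for independent random signs $\iota_j$ and $1\le q<\infty$,
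\[
 c\Big(\sum|z_j|^2\Big)^{1/2}\le\Big(\mathbb E\Big|\sum\iota_jz_j\Big|^q\Big)^{1/q}\le C\sqrt q\Big(\sum|z_j|^2\Big)^{1/2}.
\]

A smooth function $a$ is a \emph{symbol with leading term $a_0r^m$} if $a_0\ne0$ and, for all $j\ge0$, the $j$th derivative of $a-a_0r^m$ is $O(r^{m-1-j})$ as $r\to\infty$. By $\mathcal O(r^m)$ we denote a function that is $O(r^m)$ together with each of its derivatives. The Hankel expansion of the Bessel functions (cf.\ \cite[Chapter VIII]{St}) gives
\begin{equation}\label{eq:Omega}
 \Omega(z):=\int_{S^{d-1}}e^{izy_1}\,dy=2\re\big(e^{iz}w(z)\big),\qquad z\ge0,
\end{equation}
where $w\in C^\infty[0,\infty)$ is a symbol with leading term $w_0z^{-(d-1)/2}$. For radial Schwartz functions $K$ we have
\begin{equation}\label{eq:inv}
 K(x)=(2\pi)^{-d}\int_0^\infty\hat K(r)\,\Omega(r|x|)\,r^{d-1}dr .
\end{equation}

\subsection{Radial Basis Functions}

Our arguments do not require the degree of the Wendland function to be minimal. Fix integers $k\ge1$ and $\ell\ge\ell_0:=\lfloor d/2\rfloor+k+1$, and define
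\[
 \Phi(x)=\phi(|x|),\qquad \phi=\mathcal I^k(1-\cdot)_+^\ell,\qquad \mathcal If(r)=\int_r^\infty tf(t)\,dt .
\]
The choice $\ell=\ell_0$ gives $\Phi_{d,k}$. By induction on $k$, the restriction of $\phi$ to $[0,1]$ is a polynomial whose lowest odd power is exactly $r^{2k+1}$, and which has a zero of exact order $\nu:=\ell+k$ at $1$. Put
\[
 \tau=d+2k+1,\qquad \delta=\ell-k-\tfrac{d+1}2,\qquad\text{so that}\quad \nu+1=\tau+\delta-\tfrac{d-1}2 .
\]
Either $\delta=0$ or $\delta\ge1/2$. For $\Phi_{d,k}$ we have $\delta=0$ if $d$ is odd and $\delta=1/2$ if $d$ is even. We call $\Phi$ \emph{critical} if $\delta=0$ and $d\ge3$, and we define
\begin{gather*}
 \eta=\begin{cases}d\theta&\text{if $\Phi$ is critical},\\ ((d-1)\theta-\delta)_+&\text{otherwise},\end{cases}\\
 \kappa=\min\Big\{\tau,\ \nu+1+\frac{d-1}p\Big\},\qquad \sigma=\kappa+\eta,\qquad \rho(s)=\kappa\min\{1,s/\sigma\}.
\end{gather*}
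Written out in cases, this is
\begin{equation}\label{eq:cases}
 (\kappa,\sigma)=\begin{cases}(\tau,\ \tau+\eta)&p\le2,\\ (\tau-(d-1)\theta,\ \tau+\theta)&p\ge2,\ \Phi\text{ critical},\\ (\tau-\eta,\ \tau)&p\ge2,\ \Phi\text{ not critical}.\end{cases}
\end{equation}

To separate the two singularities, let $\Phi_0$ be the product of $\Phi$ with a smooth radial cutoff that equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,3/4)$, and let $\Phi_1=\Phi-\Phi_0$. The asymptotic behavior of $\hat\Phi$ is known \cite{CH,Ward}; we derive it in the form that we need.

\begin{lemma}\label{le:ft}
We have $\hat\Phi_0=a(r)$ and $\hat\Phi_1=2\re(e^{ir}b(r))$, where $a$ and $b$ are symbols with leading terms $a_0r^{-\tau}$ and $b_0r^{-\tau-\delta}$. Moreover $a_0>0$,
\begin{equation}\label{eq:crude}
 c\jb{\omega}^{-\tau}\le\hat\Phi(\omega)\le C\jb{\omega}^{-\tau},\qquad |\partial^\alpha(1/\hat\Phi)(\omega)|\le C_\alpha\jb{\omega}^\tau,
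\end{equation}
and $a_0>2|b_0|$ if $\delta=0$.
\end{lemma}
\begin{proof}
Up to a function in $C_c^\infty$, $\Phi_0$ is the cutoff times a combination of powers $|x|^{2j+1}$, $j\ge k$. At infinity, the transform of each such product is a nonzero multiple of $r^{-d-2j-1}$ plus $\mathcal O(r^{-N})$. This gives $a$. If $\phi_1$ is the profile of $\Phi_1$, then by \eqref{eq:Omega} we may take
\[
 b(r)=\int_{1/2}^1e^{ir(t-1)}\phi_1(t)t^{d-1}w(rt)\,dt .
\]
Repeated integration by parts produces boundary terms only at $t=1$, and a remainder $\mathcal O(r^{-N})$. The first nonzero boundary term gives $b_0=(-1)^\nu i^{-\nu-1}\phi^{(\nu)}(1^-)w_0$.

For $\ell=\ell_0$ the two-sided bound is \cite[Theorem 10.35]{Wen}. For $\ell>\ell_0$, the identity $(1-r)_+^\ell=c\int_0^1(t-r)_+^{\ell_0}(1-t)^{\ell-\ell_0-1}dt$ exhibits $\Phi$ as a positive mixture of dilates of $\Phi_{d,k}$. Hence $\hat\Phi>0$, and the two-sided bound follows from $r^\tau\hat\Phi\to a_0\ne0$. The lower bound implies the assertions about $a_0$. Since $\hat\Phi=\mathcal O(r^{-\tau})$, it also implies the bound on the derivatives of $1/\hat\Phi$.
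\end{proof}

If $\delta=0$, then $(a_0+2\re(b_0e^{ir}))^{-1}$ is a multiple of a translated Poisson kernel. Therefore
\begin{equation}\label{eq:exp0}
 1/\hat\Phi=r^\tau\sum_{n\in\mathbb Z}c_ne^{inr}+\mathcal O(r^{\tau-1}),
\end{equation}
where the coefficients $c_n=\overline{c_{-n}}$ decay geometrically and none of them is zero. If $\delta\ge1/2$, the identity $1/\hat\Phi=1/a-\hat\Phi_1/a^2+\hat\Phi_1^2/(a^2\hat\Phi)$ gives, for large $r$,
\begin{equation}\label{eq:exp1}
 1/\hat\Phi=1/a-2a_0^{-2}r^{\tau-\delta}\re(b_0e^{ir})+\mathcal O(r^{\tau-\delta-1/2}).
\end{equation}
The main terms in these expansions are handled by the following estimate.

\begin{lemma}\label{le:rad}
Let $1\le\lambda\le R$. Suppose $m$ is supported in a subinterval of $[R/4,4R]$ of length at most $4\lambda$, and $|m^{(j)}|\le C_j\lambda^{-j}$ for all $j$. If $\hat K=m(r)e^{inr}$ with $n\in\mathbb Z$, then, uniformly in $n$,
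\[
 |K(x)|\le C\lambda R^{d-1}(1+R|x|)^{-(d-1)/2}\big(1+\lambda\big||x|-|n|\big|\big)^{-N}.
\]
\end{lemma}
\begin{proof}
Insert \eqref{eq:Omega} into \eqref{eq:inv}. The phases are $r(n\pm|x|)$, and the $j$th derivatives of the amplitudes are at most $C\lambda^{-j}R^{d-1}(1+R|x|)^{-(d-1)/2}$. Now integrate by parts.
\end{proof}

Let $M$ be convolution with a kernel $K$ depending on $\lambda\ge1$. We call $M$ \emph{local} if $|K(x)|\le C\lambda^d(1+\lambda|x|)^{-d-1}$. We call it \emph{rough} if $\hat K$ is smooth, is supported in $B(0,4\lambda)$, and satisfies $|\partial^\alpha\hat K|\le C$ for $|\alpha|\le d$.

\begin{lemma}\label{le:rough}
Let $M$ be rough, and let $Q$ run over a tiling of $\R^d$ by unit cubes. Then $\sum_Q\norm{K}_{L^2(Q)}\le C\lambda^{d/2}$ and $\op{M}\le C\lambda^{d\theta}$. Moreover, for $x\in\R^d$ and $1/2\le r\le3/2$,
\[
 \norm{Mf}_{L^2(B(x,2))}\le C\norm f_\infty,\qquad \int_{|t-x|=r}|Mf(t)|\,dt\le C\lambda^{1/2}\norm f_\infty .
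\]
\end{lemma}
\begin{proof}
Plancherel's theorem gives $\norm{\jb{x}^dK}_2\le C\lambda^{d/2}$, and the first bound follows by Cauchy--Schwarz. Thus $\norm K_1\le C\lambda^{d/2}$, and interpolation with $p=2$ gives the second.

Multiplication by $\hat K$ is bounded on the Sobolev space $H^d$. Hence $M$ is bounded on $L^2(\jb x^{2d}dx)$ and, by duality, on $L^2(\jb x^{-2d}dx)$, which contains $L^\infty$. By translation invariance this proves the third bound, which also applies to the rough operators $\lambda^{-1}\partial_jM$. For $v=Mf$, the divergence theorem now gives
\[
 \int_{|t-x|=r}|v|^2\le C\int_{B(x,2)}\big(|v|^2+|v||\nabla v|\big)\le C\lambda\norm f_\infty^2.\qedhere
\]
\end{proof}

Let $T$ be the operator with multiplier $1/\hat\Phi$. It is an automorphism of the Schwartz class, and $\Phi*TU=U$. For dyadic $\lambda>1$, let $T_\lambda$ have the multiplier $\big(\beta_0(r/(2\lambda))-\beta_0(4r/\lambda)\big)/\hat\Phi$, and let $T_1$ have the multiplier $\beta_0(r/2)/\hat\Phi$. Then $T_\lambda P_\lambda=TP_\lambda$.

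\begin{proposition}\label{pr:T}
The operator $\lambda^{-\tau}T_\lambda$ is rough. If $\delta>0$, then $\lambda^{-\tau}T_\lambda=M_0+\lambda^{-\delta}M_1$, where $M_0$ is local, $M_1$ is rough, and $\op{M_1}\le C\lambda^{(d-1)\theta}$. In all cases $\op{T_\lambda}\le C\lambda^{\tau+\eta}$.
\end{proposition}
\begin{proof}
Each $T_\lambda$ has a Schwartz kernel, so we may assume that $\lambda$ is large. The first claim follows from \eqref{eq:crude}, and it gives the last claim when $\Phi$ is critical. In the remaining cases we apply Lemma \ref{le:rad} with $R=\lambda$.

If $\delta>0$, let $M_0$ come from the term $1/a$ of \eqref{eq:exp1}; it is local. The second term contributes to $M_1$ a kernel of $L^1$ norm $O(\lambda^{(d-1)/2})$. So does the third, since it contributes $\lambda^{-1/2}$ times a rough operator. Interpolation with $p=2$ bounds $M_1$, and hence $T_\lambda$.

If $\delta=0$ and $d=1$, the $n$th term of \eqref{eq:exp0} contributes to $T_\lambda$ a kernel of $L^1$ norm $O(|c_n|\lambda^\tau)$, and the remainder contributes $O(\lambda^{\tau-1/2})$.
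\end{proof}

The last two lemmas of this section are needed for the lower bounds. We say that a real function $U$ is \emph{adapted to $\lambda$} if it is supported in a ball of radius $4$, $|U|\le1$, and $|\partial^\alpha U|\le C_\alpha\lambda^{|\alpha|}$ for all $\alpha$.

\begin{lemma}\label{le:TU}
If $U$ is adapted to $\lambda\ge1$ and its support has measure $V$, then
\[
 \norm{TU}_q\le C\lambda^{\tau+d(1/2-1/q)_+}V^{1/2}\qquad\text{and}\qquad \norm{TU}_q\le C\lambda^{\tau+\eta}V^{1/q}.
\]
\end{lemma}
\begin{proof}
Center the ball at the origin. By \eqref{eq:crude} and Plancherel's theorem, $\norm{\jb x^d\partial^\alpha TU}_2\le C\lambda^{\tau+|\alpha|}V^{1/2}$. The first bound follows for $q\le2$ from H\"older's inequality. For $q=\infty$ it follows from the scaled Sobolev inequality $\norm v_\infty\le C\sum_{|\alpha|\le d}\lambda^{d/2-|\alpha|}\norm{\partial^\alpha v}_2$, and for the other $q$ by interpolation. For the second bound, sum $TU=\sum_{\lambda'}T_{\lambda'}P_{\lambda'}U$ using Proposition \ref{pr:T} and $\norm{P_{\lambda'}U}_q\le C\min\{1,(\lambda/\lambda')^N\}V^{1/q}$.
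\end{proof}

Fix a nonzero smooth radial function $\psi$ with $0\le\psi\le1$, supported in $3/4\le|x|\le1$, and define the radial function $\Psi_\lambda=P_\lambda T[\psi(\lambda\cdot)]$. Put $n_*=2$ if $\delta=0$, and $n_*=1$ otherwise.

\begin{lemma}\label{le:shell}
There are $t_0\in\R$ and $0<c\le1$ such that, with $r_\lambda=n_*+t_0/\lambda$ and $\lambda$ large,
\[
 |\Psi_\lambda(x)|\ge c\lambda^{\tau-\delta-(d-1)/2}\qquad\text{whenever }\big||x|-r_\lambda\big|\le c/\lambda .
\]
\end{lemma}
\begin{proof}
For $|x|=n_*+t/\lambda$, formula \eqref{eq:inv} becomes
\[
 \Psi_\lambda(x)=(2\pi)^{-d}\int_{1/2}^2\beta(r)\hat\psi(r)\,\frac{\Omega(n_*\lambda r+tr)}{\hat\Phi(\lambda r)}\,r^{d-1}dr .
\]
Insert \eqref{eq:exp0} or \eqref{eq:exp1}. The term $1/a$ contributes $O(\lambda^{-N})$ by Lemma \ref{le:rad}. Dropping the remainders and replacing $w$ by its leading term causes an error $O(\lambda^{\tau-\delta-d/2})$. After division by $\lambda^{\tau-\delta-(d-1)/2}$, the terms whose phases still contain $\lambda$ sum to $O(1/\lambda)$, by an integration by parts. Hence, uniformly for bounded $t$,
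\[
 \lambda^{-\tau+\delta+(d-1)/2}\Psi_\lambda(x)\longrightarrow\re\Big(c'\int_{1/2}^2\beta(r)\hat\psi(r)r^{\tau-\delta+(d-1)/2}e^{itr}dr\Big),
\]
where $c'\ne0$ because $c_{-2}$, $b_0$ and $w_0$ are nonzero. Since $\hat\psi$ is analytic, $\beta\hat\psi\not\equiv0$. The limit is thus the Fourier transform of a nonzero function supported in $[-2,-1/2]\cup[1/2,2]$. Choose $t_0$ where it does not vanish.
\end{proof}

\section{General Error Estimates}

\subsection{Upper Estimates}

Let $h_X\le h$ and $N_0=\lceil\tau+\delta\rceil+1$. We use a local polynomial reproduction, cf.\ \cite[Theorem 3.14]{Wen} and \cite[Section 3]{Ward}. This is a family of measurable coefficients $\Lambda(t,\xi)$, $t\in\R^d$, indexed by a locally finite subset of $X$, such that
\begin{itemize}
\item[(i)] $\Lambda(t,\xi)=0$ if $|t-\xi|>C_1h$, and $\sum_\xi|\Lambda(t,\xi)|\le C$;
\item[(ii)] $\sum_\xi\Lambda(t,\xi)u(\xi)=u(t)$ for all polynomials $u$ of degree less than $N_0$.
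\end{itemize}
Since $\Err f\le\norm f_p$, we may assume that $h$ is small, and in particular that $C_1h\le1/8$. Following DeVore and Ron \cite{DR}, we introduce the error kernels
\[
 E_i(x,t)=\Phi_i(x-t)-\sum_\xi\Lambda(t,\xi)\Phi_i(x-\xi),\qquad i=0,1,
\]
which vanish for $|x-t|>2$, and the operators $E_iv=\int E_i(\cdot,t)v(t)\,dt$ and $E=E_0+E_1$. If $v$ has compact support, then $\Phi*v-Ev\in S_X(\Phi)$. By density,
\begin{equation}\label{eq:scheme}
 \Err{\Phi*v}\le\norm{Ev}_p
\end{equation}
for all $v\in L^p$ (continuous and vanishing at infinity if $p=\infty$).

Pointwise bounds like those in the next proof appear in \cite{DR,HR1}. To obtain sharp results we must also exploit cancellation in $E_1$, and estimate its composition with a multiplier as a single operator.

\begin{lemma}\label{le:E}
We have $\op{E_0}\le Ch^\tau$ and $\op{E_1}\le Ch^{\tau+\delta-(d-1)\theta}$. Further, let $1\le\lambda\le1/h$, and put $H=\lambda$ if $p\le2$ and $H=1/h$ if $p>2$. Then
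\[
 \op{E_1M}\le\begin{cases}Ch^{\tau+\delta}H^{(d-1)\theta}&\text{if $M$ is local},\\ Ch^{\tau+\delta}H^{(d-1)\theta}\lambda^\theta&\text{if $M$ is rough}.\end{cases}
\]
\end{lemma}
\begin{proof}
Near the origin, $\Phi_0(y)$ differs from a polynomial of degree $2k$ by $O(|y|^{2k+1})$. Its derivatives of order $N_0$ are $O(|y|^{2k+1-N_0})$. Using the first fact for $|x-t|\le2C_1h$ and Taylor's theorem otherwise, we get
\[
 |E_0(x,t)|\le Ch^{2k+1}(1+|x-t|/h)^{-d-1}.
\]
Young's inequality gives the bound for $E_0$. The function $\Phi_1$ is $O(||y|-1|^\nu)$, and off the unit sphere its derivatives of each order are bounded. Therefore
\begin{equation}\label{eq:E1}
 |E_1(x,t)|\le Ch^\nu\mathbf 1_{\{||x-t|-1|\le C_1h\}}+Ch^{N_0}\mathbf 1_{\{|x-t|\le2\}},
\end{equation}
so $E_1$ has norm $O(h^{\nu+1})=O(h^{\tau+\delta-(d-1)/2})$ on $L^1$ and on $L^\infty$.

The adjoint is given by $E_1^*g(t)=u(t)-\sum_\xi\Lambda(t,\xi)u(\xi)$ with $u=\Phi_1*g$. For integers $d/2<j\le N_0$, the Bramble--Hilbert lemma bounds this expression by $Ch^{j-d/2}|u|_{H^j(B(t,C_1h))}$, so its $L^2$ norm is at most $Ch^j\norm u_{H^j}$. By interpolation the same holds for $j=\tau+\delta$. Lemma \ref{le:ft} gives $\norm u_{H^{\tau+\delta}}\le C\norm g_2$, and hence
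\begin{equation}\label{eq:E1L2}
 \norm{E_1}_{2\to2}\le Ch^{\tau+\delta}.
\end{equation}
By the Riesz--Thorin theorem, it only remains to bound $E_1M$ for $p=\infty$ and $p=1$.

Let $p=\infty$. A local $M$ is bounded on $L^\infty$, so $E_1M$ has norm $O(h^{\nu+1})$. For rough $M$, integrate \eqref{eq:E1} against $|Mf|$ in polar coordinates about $x$. Lemma \ref{le:rough} gives the norm $O(h^{\nu+1}\lambda^{1/2})$.

Let $p=1$. Suppose $v$ is supported in a cube with center $y$ and side $1/L$, where $1\le L\le1/h$. Outside the set $||x-y|-1|\le C/L$, which has measure $O(1/L)$, only the second term of \eqref{eq:E1} contributes to $E_1v$. On that set we use Cauchy--Schwarz and \eqref{eq:E1L2}. This yields
\[
 \norm{E_1v}_1\le CL^{-1/2}h^{\tau+\delta}\norm v_2+Ch^{N_0}\norm v_1\le CL^{-1/2}h^{\tau+\delta}\norm v_2 .
\]
Take $L=\lambda$ if $M$ is local and $L=1$ if $M$ is rough. In both cases its kernel satisfies $\sum_Q\norm K_{L^2(Q)}\le C\lambda^{d/2}$ over a tiling by cubes of side $1/L$. Therefore
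\[
 \norm{E_1M}_{1\to1}\le\sup_y\norm{E_1[K(\cdot-y)]}_1\le Ch^{\tau+\delta}\lambda^{d/2}L^{-1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:upper}
Let $1\le p\le\infty$ and $s>0$, and let $X\subset\R^d$ be any set with $h_X\le h\le1$. If $s\ne\sigma$, then
\[
 \Err f\le Ch^{\rho(s)}\norm f_{B^s_{p,\infty}} .
\]
If $s=\sigma$, the same estimate holds with the norm of $B^\sigma_{p,1}$.
\end{theorem}
\begin{proof}
We claim that $\op{ET_\lambda}\le Ch^\kappa\lambda^\sigma$ for dyadic $\lambda\le1/h$. We combine Proposition \ref{pr:T} with Lemma \ref{le:E}, noting that $\lambda\le H\le1/h$. If $\Phi$ is critical, then
\[
 \op{ET_\lambda}\le C(\lambda h)^\tau\big(\lambda^{d\theta}+H^{(d-1)\theta}\lambda^\theta\big)\le C(\lambda h)^\tau H^{(d-1)\theta}\lambda^\theta .
\]
If $\delta>0$, then $\theta\le\delta$, and the four products $E_iM_j$ give
\[
 \op{ET_\lambda}\le C(\lambda h)^\tau\Big(1+\lambda^{(d-1)\theta-\delta}+h^\delta H^{(d-1)\theta}(1+\lambda^{\theta-\delta})\Big)\le C(\lambda h)^\tau H^\eta .
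\]
If $\delta=0$ and $d=1$, then $\op{ET_\lambda}\le\op E\op{T_\lambda}\le C(\lambda h)^\tau$. By \eqref{eq:cases}, each of these bounds equals $Ch^\kappa\lambda^\sigma$.

Since $P_\lambda f=\Phi*T_\lambda P_\lambda f$, the claim and \eqref{eq:scheme} give
\[
 \Err{P_\lambda f}\le C\min\{1,h^\kappa\lambda^\sigma\}\norm{P_\lambda f}_p .
\]
This is trivially true for $\lambda>1/h$ as well, because $\sigma\ge\kappa$. The series $f=\sum_\lambda P_\lambda f$ converges in $L^p$, so we may sum these estimates. This settles the case $s=\sigma$. For $s\ne\sigma$, splitting the sum at $\lambda=h^{-\kappa/\sigma}$ shows that $\sum_\lambda\min\{1,h^\kappa\lambda^\sigma\}\lambda^{-s}\le Ch^{\rho(s)}$.
\end{proof}

\subsection{Lower Estimates}

A function $g$ annihilates $S_X(\Phi)$ precisely when $\Phi*g$ vanishes on $X$. Suppose that $\Phi*g$ oscillates with frequency $R$ and amplitude $A$. If we add to it a slowly varying function of size $A$, the sum still has closely spaced zeros, and we can take these as centers. The resulting annihilator has a low frequency part, which detects smooth targets.

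To make this precise, consider real Schwartz functions $g$, compact sets $\Sigma$, and numbers $A>0$, all depending on a large real parameter $R$.

\begin{property}
For every $J$ there is a constant $C_J$ such that, for all large $R$, some probability measure $\mu$ on $B(0,C_J/R)$ satisfies $|\mu*g(x)|\le C_JR^{-J}\jb x^{-d-1}$ for all $x$.
\end{property}

\begin{property}
For every $y\in\Sigma$, the function $\Phi*g$ takes a value $\ge A$ and a value $\le-A$ in $B(y,2\pi/R)$.
\end{property}

\begin{theorem}\label{th:zeros}
Assume Properties 1 and 2, and fix $J$ and $0<\varepsilon\le1/4$. There is a constant $C_*$ such that the following holds for large $R$. If $U$ is a smooth real function supported in $\Sigma$ with $|U|\le1$, then there is an $\varepsilon$-grid $X$ of step $h=C_*/R$ such that, for all $f\in L^p$,
\[
 |\jb{f,g+A\,TU}|\le\Err f\,\norm{g+A\,TU}_q+CR^{-J}\norm f_p .
\]
\end{theorem}
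\begin{proof}
Take $\mu$ from Property 1 with $J'=J+\tau+d$, and put $C_*=(C_{J'}+2\pi)/\varepsilon$ and $u=\Phi*g+AU$. For $j\in\mathbb Z^d$, consider the ball $B(hj,C_{J'}/R)$. If it meets $\Sigma$, then by Property 2 the function $u$ has a zero $\xi_j\in B(hj,\varepsilon h)$. Otherwise $u=\Phi*g$ on the ball, and the intermediate value theorem gives a point $\xi_j$ in it with $u(\xi_j)=\mu*\Phi*g(hj)$. Thus $X=\{\xi_j\}$ is an $\varepsilon$-grid, and in both cases
\[
 |u(\xi_j)|\le CR^{-J'}\jb{hj}^{-d-1}.
\]

We now remove these small values. Let $\psi_0$ be smooth and supported in $B(0,1/4)$, with $0\le\psi_0\le\psi_0(0)=1$, and define
\[
 g_1=\sum_ju(\xi_j)\,T\big[\psi_0((\cdot-\xi_j)/h)\big].
\]
By Lemma \ref{le:TU}, $\norm{T[\psi_0(\cdot/h)]}_q\le Ch^{-\tau}$. Hence $\norm{g_1}_q\le CR^{\tau+d-J'}=CR^{-J}$. The points of $X$ are at least $h/2$ apart, so $\Phi*g_1=u$ on $X$. It follows that $g^*=g+A\,TU-g_1$ annihilates $S_X(\Phi)$, and $|\jb{f,g^*}|\le\Err f\norm{g^*}_q$. Since $\Err f\le\norm f_p$, the terms involving $g_1$ contribute at most $CR^{-J}\norm f_p$.
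\end{proof}

\begin{corollary}\label{co:test}
Assume Properties 1 and 2, and let $\lambda=R^\vartheta$ with $0<\vartheta<1$ fixed. Suppose that for each large $R$ there are a function $U$ as above and numbers $Y,Z$ with
\[
 \norm g_q\le CY,\qquad \norm{TU}_q\le CZ,\qquad \norm{P_\lambda TU}_q\ge cZ,\qquad R^{-C}\le AZ\le CY .
\]
Then for every small $h$ there are an $\varepsilon$-grid $X$ of step $h$ and a Schwartz function $f\neq0$ such that, with $R=C_*/h$,
\[
 \Err f\ge c\,\frac{AZ}{Y}\,h^{\vartheta s}\norm f_{B^s_{p,1}} .
\]
\end{corollary}
\begin{proof}
Choose $J$ so that $R^{-J}=o(AZ)$, and let $\mu$ be as in Property 1. By Bernstein's inequality,
\[
 \norm{P_\lambda g-\mu*P_\lambda g}_q\le C(\lambda/R)\norm{P_\lambda g}_q\le\tfrac12\norm{P_\lambda g}_q
\]
for large $R$. Hence $\norm{P_\lambda g}_q\le C\norm{\mu*g}_q\le CR^{-J}$. Choose a real Schwartz function $f_0$ with $\norm{f_0}_p=1$ and $\jb{f_0,P_\lambda TU}\ge cZ/2$, and let $f=P_\lambda f_0$. Then $\norm f_p\le C$, $\norm f_{B^s_{p,1}}\le C\lambda^s$, and $\jb{f,g+A\,TU}\ge cAZ/2-CR^{-J}$. Since $\norm{g+A\,TU}_q\le CY$, Theorem \ref{th:zeros} gives $\Err f\ge cAZ/Y$.
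\end{proof}

\section{Special Cases}

We will now verify Properties 1 and 2 for three families of functions, and then use them to show that Theorem \ref{th:upper} is sharp. Fix $0<\vartheta<1$, and let
\[
 \lambda=R^\vartheta,\qquad 100\le L\le\lambda,\qquad \Gamma=\{x\in S^{d-1}:|x-e_1|\le1/40\},
\]
where $e_1=(1,0,\dots,0)$. Quantities that are $O((\lambda/R)^N)$ or $O(\lambda^{-N})$ for all $N$ are smaller than every power of $1/R$.

\subsection{Plane Waves}

The first two families have the form $g(x)=\chi(x)\cos(Rx_1)$, where $\chi$ is supported in a fixed ball and $|\partial_1^N\chi|\le CR^{d-1}L^N$. Such a family has Property 1. Indeed, convolution with the probability measure that gives mass $1/2$ to each of $0$ and $\pi e_1/R$ replaces $\chi$ by $\frac12(\chi-\chi(\cdot-\pi e_1/R))$. The $N$th convolution power of this measure therefore reduces $g$ to $O(R^{d-1}(L/R)^N)$.

The first family uses the singularity of $\Phi$ at the origin.

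\begin{lemma}\label{le:I}
Let $\Sigma$ lie in a fixed ball and have diameter at most $1/8$. There is a function $g$ with $|g|\le1$, supported within distance $2/L$ of $\Sigma$, for which Properties 1 and 2 hold with $A=cR^{-\tau}$.
\end{lemma}
\begin{proof}
Let $\chi$ equal $1$ within distance $1/L$ of $\Sigma$ and vanish beyond distance $2/L$, with $0\le\chi\le1$ and $|\partial^\alpha\chi|\le C_\alpha L^{|\alpha|}$. Put $g=\chi\cos(Rx_1)$. If $x$ is within $2\pi/R$ of $\Sigma$, then $\Phi_1*g(x)=0$, and so
\[
 \Phi*g(x)=a(R)\cos(Rx_1)+\int\Phi_0(y)\big(\chi(x-y)-1\big)\cos(R(x_1-y_1))\,dy .
\]
The integrand vanishes for $|y|\le1/(2L)$, and $|\partial^\alpha\Phi_0(y)|\le C_\alpha|y|^{-|\alpha|}$. Integration by parts in $y_1$ shows that the integral is $O((L/R)^N)$. Property 2 follows by moving $x$ in the direction $e_1$.
\end{proof}

The second family is concentrated near a line segment, and it uses the singularity on the sphere.

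\begin{lemma}\label{le:II}
Let $d\ge2$, and let $\Sigma$ be the set of points within distance $1/L$ of $\Gamma$. There is a function $g$ with $\norm g_q\le CL^{-1/q}R^{(d-1)/p}$ for which Properties 1 and 2 hold with $A=cR^{-\nu-1}$.
\end{lemma}
\begin{proof}
Write $x=(x_1,x')$. Let $\chi_1$ be smooth, equal to $1$ on $[-4,4]$, and supported in $[-5,5]$. Let $\zeta\ge0$ be smooth, supported in the unit ball of $\R^{d-1}$, and of integral $1$. Define
\[
 g(x)=\cos(Rx_1)\,\chi_1(Lx_1)\,R^{d-1}\zeta(Rx').
\]
The norm bound is immediate, and only Property 2 needs proof.

Let $x$ be within $2/L$ of $\Gamma$, let $|z-x'|\le1/R$, and put $\varrho(z)=\sqrt{1-|z|^2}$. In this range $|\nabla\varrho|\le1/10$ and $|x_1-\varrho(z)|\le3/L$. The function $F(t)=\Phi(t,z)\chi_1(L(x_1-t))$ is therefore supported in $[1/2,\varrho(z)]$ and smooth up to the right endpoint, near which the cutoff equals $1$. At that endpoint its first nonzero derivative is $F^{(\nu)}=\phi^{(\nu)}(1^-)\varrho(z)^\nu$. We integrate by parts $N$ times. The remaining integral is $O((L/R)^N)$, and we obtain
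\[
 \int F(t)e^{-iRt}dt=-(iR)^{-\nu-1}\phi^{(\nu)}(1^-)\varrho(z)^\nu e^{-iR\varrho(z)}+O(R^{-\nu-2}).
\]
Consequently $\Phi*g(x)=R^{-\nu-1}\re\big(e^{iRx_1}W(x')\big)+O(R^{-\nu-2})$, where
\[
 W(x')=-i^{-\nu-1}\phi^{(\nu)}(1^-)\int\zeta(y')\,\varrho(x'-y'/R)^\nu e^{-iR\varrho(x'-y'/R)}dy' .
\]
The phase in this integral stays within $1/10$ of $-R\varrho(x')$, so $|W(x')|\ge c$. Again Property 2 follows by moving $x$ in the direction $e_1$.
\end{proof}

\subsection{Spherical Waves}

The third family is a sum of spherical waves, each of which is brought to a focus by convolution with $\Phi$. We first count how many of the waves can overlap.

\begin{lemma}\label{le:count}
Let $d\ge3$, and let $r_1,r_2\in[1/2,3]$ satisfy $|r_1-r_2|\ge1/2$. If the points $z_j$ lie on the sphere $|z|=r_1$ and are $1/\lambda$-separated, then for all $x\in\R^d$ and $t\ge1$,
\[
 \#\big\{j:\big||x-z_j|-r_2\big|\le t/\lambda\big\}\le Ct\lambda^{d-2}.
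\]
\end{lemma}
\begin{proof}
There are $O(\lambda^{d-1})$ points in all, so we may assume that $t/\lambda\le1/4$ and that the set is not empty. Then $|x|\ge1/4$. The caps of radius $1/(3\lambda)$ about the points being counted are disjoint. Since $|x-z|^2=|x|^2+r_1^2-2x\cdot z$, they lie in a zone on which $z\cdot x/|x|$ varies by $O(t/\lambda)$. As $d\ge3$, such a zone has area $O(t/\lambda)$.
\end{proof}

For $d\ge2$, let $\{y_j\}$ be a maximal $C_2/\lambda$-separated subset of $\Gamma$, where $C_2\ge8$ is a constant. Its cardinality is comparable to $\lambda^{d-1}$. With $r_\lambda$ from Lemma \ref{le:shell}, put
\[
 x_j=r_\lambda y_j,\qquad \Sigma_\lambda=\bigcup_j\{x:3/4\le\lambda|x-x_j|\le1\}.
\]
For large $\lambda$ these annuli are disjoint, and $\Sigma_\lambda$ has diameter at most $1/8$.

\begin{lemma}\label{le:III}
Let $\Phi$ be critical, let $2\le q\le\infty$, and let $C_2$ be sufficiently large. There is a function $g$ for which Properties 1 and 2 hold with $\Sigma=\Sigma_\lambda$ and $A=cR^{-\tau}\lambda^{(d-1)/2}$, and
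\[
 \norm g_q\le\begin{cases}C\lambda^{(d-2)/2}&q<\infty,\\ C\lambda^{(d-2)/2}\sqrt{\log R}&q=\infty.\end{cases}
\]
\end{lemma}
\begin{proof}
Let $\gamma\ge0$ be smooth, even, supported in $[-1/2,1/2]$, and of integral $1$. Then $\hat\gamma\ge1/2$ on $[-2,2]$. Define
\[
 \hat G(r)=R^{-(d-1)/2}\lambda^{-1}\gamma\Big(\frac{r-R}\lambda\Big)\,2\re(b_0e^{ir}),\qquad g=\sum_j\iota_jG(\cdot-x_j),
\]
with signs $\iota_j$ to be chosen.

\emph{The norm.} Lemma \ref{le:rad} gives $|G(x)|\le C(1+\lambda||x|-1|)^{-N}$; for $|x|\le1/2$ the power of $R$ is absorbed by increasing $N$. Moreover
\begin{equation}\label{eq:overlap}
 \sum_j\big(1+\lambda\big||x-x_j|-1\big|\big)^{-N}\le C\lambda^{d-2}\jb x^{-2d-2}.
\end{equation}
This follows from Lemma \ref{le:count} with dyadic $t$ when $|x|\le6$, and by a termwise estimate when $|x|>6$. For $q<\infty$, Khintchine's inequality now provides signs with $\norm g_q\le C\sqrt q\,\lambda^{(d-2)/2}$, where $C$ is independent of $q$. For $q=\infty$, use this with the exponent $\log R$ and apply Nikolskii's inequality.

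\emph{Property 1.} Let $z_0>0$ be a zero of $\Omega$, and let $\mu$ be the $N$th convolution power of the uniform probability measure on the sphere $|x|=z_0/R$. Then $\hat\mu(r)=(\Omega(z_0r/R)/\Omega(0))^N$, whose $j$th derivative is $O((\lambda/R)^N\lambda^{-j})$ for $|r-R|\le\lambda$. By Lemma \ref{le:rad}, $\mu*G$ satisfies the bounds for $G$ with an extra factor $(\lambda/R)^N$. Now sum using \eqref{eq:overlap}.

\emph{Property 2.} By Lemma \ref{le:ft}, $\hat\Phi\hat G$ is a sum of terms with the factors $e^{inr}$, $|n|\le2$. By Lemma \ref{le:rad}, those with $n\ne0$ contribute $O(R^{-N})$ to $\Phi*G$ on $B(0,1/2)$. The term with $n=0$ is
\[
 R^{-(d-1)/2}\lambda^{-1}\gamma\Big(\frac{r-R}\lambda\Big)\,2\re\big(\overline{b_0}\,b(r)\big),
\]
and on its support $\re(\overline{b_0}b(r))=|b_0|^2R^{-\tau}(1+O(\lambda/R))$. Lemma \ref{le:rad} gives
\begin{equation}\label{eq:tail}
 |\Phi*G(x)|\le CR^{-\tau}\lambda^{(d-1)/2}(\lambda|x|)^{-d-1},\qquad 1/\lambda\le|x|\le1/2 .
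\end{equation}
For $1/2\le\lambda|x|\le2$, formulas \eqref{eq:Omega} and \eqref{eq:inv} give
\[
 \Phi*G(x)=cR^{-\tau}|x|^{-(d-1)/2}\Big(\hat\gamma(\lambda|x|)\re\big(w_0e^{iR|x|}\big)+O(\lambda/R)\Big).
\]
Let $y$ belong to the $j$th annulus of $\Sigma_\lambda$. On the ray from $x_j$ through $y$, and within $2\pi/R$ of $y$, the $j$th term of $\Phi*g$ thus takes values of both signs with modulus at least $cR^{-\tau}\lambda^{(d-1)/2}$. By \eqref{eq:tail}, the other terms sum to at most $CC_2^{-d-1}R^{-\tau}\lambda^{(d-1)/2}$ there. Neither $c$ nor $C$ depends on $C_2$, so Property 2 holds when $C_2$ is large.
\end{proof}

\subsection{Sharpness of the Estimates}

We first show that no amount of smoothness raises the order above $\kappa$.

\begin{theorem}\label{th:sat}
Let $1\le p\le\infty$ and $0<\varepsilon\le1/4$. For every nonzero $f\in L^p$ there is a constant $c_f>0$ such that, for every small $h$, some $\varepsilon$-grid $X$ of step $h$ satisfies
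\[
 \Err f\ge c_fh^\kappa .
\]
\end{theorem}
\begin{proof}
The smooth functions supported in balls of radius $1/100$ span a dense subspace of the Schwartz class, and $T$ is an automorphism of that class. Hence there is such a function $U$, real and bounded by $1$, with $\jb{f,TU}\ne0$. Take $L=100$. If $\kappa=\tau$, we use Lemma \ref{le:I} and put $Y=1$. Otherwise $d\ge2$, and we use Lemma \ref{le:II}, translated so that $\Sigma$ contains the support of $U$, and put $Y=R^{(d-1)/p}$. In both cases $\norm{g\pm A\,TU}_q\le CY$ and $A/Y=cR^{-\kappa}$. For one of the two signs, $|\jb{f,g\pm A\,TU}|\ge A|\jb{f,TU}|$. Apply Theorem \ref{th:zeros} to $\pm U$ with $J>\tau+\nu+1$.
\end{proof}

\begin{theorem}\label{th:lower}
Let $1\le p\le\infty$, $s>0$, and $0<\varepsilon\le1/4$. For every small $h$ there are an $\varepsilon$-grid $X$ of step $h$ and a Schwartz function $f\ne0$ such that
\[
 \Err f\ge ch^{\rho(s)}\norm f_{B^s_{p,1}},
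\]
except that the right side is to be divided by $\sqrt{\log(1/h)}$ when $\Phi$ is critical, $p=1$, and $s<\sigma$.
\end{theorem}
\begin{proof}
For $s\ge\sigma$ this follows from Theorem \ref{th:sat}, so let $s<\sigma$.

If $\eta=0$, then $\rho(s)=s$, and the usual dimension count for widths applies to $X=h\mathbb Z^d$. At most $Ch^{-d}$ of the translates of $\Phi$ meet the unit cube. Place more than this number of translates $\psi_j$ of $\psi(\cdot/h')$ in the cube, with disjoint supports and $h'$ comparable to $h$. Some nonzero $g=\sum u_j\psi_j$ annihilates $S_X(\Phi)$. Let $f=\sum v_j\psi_j$, where $\norm v_{\ell^p}=1$ and $\sum u_jv_j=\norm u_{\ell^q}$. Then $\Err f\ge\jb{f,g}/\norm g_q\ge ch^{d/p}$. Since $\norm{\partial^\alpha f}_p\le C_\alpha h^{d/p-|\alpha|}$, we have $\norm f_{B^s_{p,1}}\le Ch^{d/p-s}$, as required.

Now let $\eta>0$, so that $d\ge2$ and $p\ne2$. Take $\vartheta=\kappa/\sigma$. Then $\vartheta s=\rho(s)$ and $R^{-\kappa}\lambda^\sigma=1$. In each of four cases we verify the hypotheses of Corollary \ref{co:test} with $AZ/Y=cR^{-\kappa}\lambda^\sigma$, apart from the stated logarithm. Note that $\kappa=\nu+1+(d-1)/p$ in the first two cases and $\kappa=\tau$ in the last two.

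\emph{Case 1: $p>2$ and $\Phi$ is not critical.} Use Lemma \ref{le:II} with $L=100$ and $Y=R^{(d-1)/p}$. Let $U=\psi(100(x-e_1))\cos(\lambda x_1)$ and $Z=\lambda^\tau$. Lemma \ref{le:TU} gives $\norm{TU}_q\le CZ$. Since $\hat U$ consists of two fixed Schwartz functions translated to $\pm\lambda e_1$, and since $\beta\ge0$ and $\beta(1)=1$, we also have
\[
 C\norm{P_\lambda TU}_q\ge\jb{U,P_\lambda TU}=(2\pi)^{-d}\int\beta(|\omega|/\lambda)\frac{|\hat U(\omega)|^2}{\hat\Phi(\omega)}\,d\omega\ge c\lambda^\tau .
\]
Here $AZ/Y=cR^{-\kappa}\lambda^\tau$, and $\sigma=\tau$.

\emph{Case 2: $p>2$ and $\Phi$ is critical.} Use Lemma \ref{le:II} with $L=\lambda$ and $Y=\lambda^{-1/q}R^{(d-1)/p}$. Let $U=\sum_j\iota_j\psi(\lambda(\cdot-y_j))$ and $Z=\lambda^{\tau-1/2}$. The support of $U$ has measure $O(1/\lambda)$, so $\norm{TU}_q\le CZ$ for all choices of signs. Let $\mathcal N(x)$ be the number of $j$ for which $x-y_j$ lies in the shell of Lemma \ref{le:shell}. This function is supported in $B(0,4)$, its integral is at least $c\lambda^{d-2}$, and $\mathcal N\le C\lambda^{d-2}$ by Lemma \ref{le:count}. Hence $\int\mathcal N^{1/2}\ge c\lambda^{(d-2)/2}$, and Khintchine's inequality gives
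\[
 \mathbb E\int_{B(0,4)}\Big|\sum_j\iota_j\Psi_\lambda(x-y_j)\Big|\,dx\ge c\lambda^{\tau-(d-1)/2}\int\mathcal N^{1/2}\ge cZ .
\]
Thus $\norm{P_\lambda TU}_q\ge cZ$ for some choice of signs. Here $AZ/Y=cR^{-\kappa}\lambda^{\tau+\theta}$, and $\sigma=\tau+\theta$.

When $p<2$ we take $U=\sum_j\psi(\lambda(\cdot-x_j))$. This function is supported in $\Sigma_\lambda$, which has measure $O(1/\lambda)$. Since $\Psi_\lambda$ is radial, the terms of $P_\lambda TU(0)=\sum_j\Psi_\lambda(x_j)$ are all equal. Lemma \ref{le:shell} and Nikolskii's inequality give
\[
 \norm{P_\lambda TU}_q\ge cZ,\qquad Z:=\lambda^{\tau-\delta+(d-1)/2-d/q}.
\]

\emph{Case 3: $p<2$ and $\Phi$ is not critical.} Now $Z=\lambda^{\tau+\eta-1/q}$, so the second bound of Lemma \ref{le:TU} gives $\norm{TU}_q\le CZ$. Use Lemma \ref{le:I} with $\Sigma=\Sigma_\lambda$, $L=\lambda$, and $Y=\lambda^{-1/q}$. Then $AZ/Y=cR^{-\tau}\lambda^{\tau+\eta}$.

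\emph{Case 4: $p<2$ and $\Phi$ is critical.} Now $Z=\lambda^{\tau+d\theta-1/2}$, so the first bound of Lemma \ref{le:TU} gives $\norm{TU}_q\le CZ$. Use Lemma \ref{le:III} with $Y=\lambda^{(d-2)/2}$. Then $AZ/Y=cR^{-\tau}\lambda^{\tau+d\theta}$. If $p=1$, the number $Y$ carries the additional factor $\sqrt{\log R}$.
\end{proof}

Theorems \ref{th:upper} and \ref{th:lower} together show that the expected order $\min\{s,\tau\}$ holds for all $s$ if and only if $(d-1)\theta\le\delta$. In particular, it holds for all $s$ and all $p$ if and only if $\ell\ge d+k$.

\subsection{Estimates in Bessel Potential Spaces}

We finally return to the spaces used in \cite{Ward}. Since $L^{s,p}$ lies between $B^s_{p,1}$ and $B^s_{p,\infty}$, Theorem \ref{th:lower} applies to it for all $s$, and Theorem \ref{th:upper} for $s\ne\sigma$. For $\Phi_{d,k}$ with $d$ odd and $f\in L^{2d+2k+2,p}$, the order $2k$ of \cite{Ward} is therefore replaced by the exact order
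\[
 \kappa=d+2k+1-(d-1)(1/2-1/p)_+ .
\]
For $p>2$ this also exceeds, by $1/2-1/p$, the order that the $L^2$ theory gives for smooth functions. For instance, that theory gives the order $9/2$ for $\Phi_{3,1}$ in the uniform norm, while the exact order is $5$.

Next take $s=\tau$. By \eqref{eq:cases} we have $\sigma\ge\tau$, so $\rho(\tau)=\tau-\eta\tau/\sigma$. This is strictly greater than $\tau-d/2$, because $\eta\le d/2$, and $\sigma>\tau$ when equality holds. Applying Theorem \ref{th:upper} with $s$ slightly below $\tau$, we obtain the conjecture of \cite{Ward} with the exponent $2k$ increased by $1+d/2$, and without the assumption of quasi-uniformity.

\begin{corollary}
For all $d\ge1$, $k\ge1$ and $1\le p\le\infty$, and every $X$ with $h_X\le1$,
\[
 \mathcal E(f,S_X(\Phi_{d,k}))_p\le Ch_X^{2k+1+d/2}\norm f_{L^{d+2k+1,p}} .
\]
\end{corollary}

The route to the conjecture proposed in \cite{Ward} was to show that $m=\jb\omega^{-\tau}/\hat\Phi$ is the Fourier transform of a finite measure. For $\Phi_{d,k}$ with $d\ge3$ this is false. It would imply $\norm{\Psi_\lambda}_1\le C\lambda^{\tau-d}$, whereas Lemma \ref{le:shell} gives $\norm{\Psi_\lambda}_1\ge c\lambda^{\tau-\delta-(d+1)/2}$. In the following range, however, $m$ is an $L^p$ multiplier, and the full order is attained at $s=\sigma=\tau$. The range includes $\Phi_{1,k}$, and also $\Phi_{2,k}$ for $1<p<\infty$.

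\begin{proposition}\label{pr:end}
Let $1\le p<\infty$ and $h_X\le1$. If $d=1$ or $(d-1)\theta<\delta$, then
\[
 \Err f\le Ch_X^\tau\norm f_{L^{\tau,p}} .
\]
\end{proposition}
\begin{proof}
Lemma \ref{le:E} gives $\op E\le Ch_X^\tau$. By \eqref{eq:scheme}, it suffices to show that $m$ is an $L^p$ multiplier. If $\delta>0$, the proof of Proposition \ref{pr:T} shows that the piece of $m-1/a_0$ at dyadic frequency $\lambda$ has multiplier norm $O(\lambda^{-1}+\lambda^{(d-1)\theta-\delta})$, which is summable. If $\delta=0$ and $d=1$, then $w_0=1$ and $\nu$ is odd, so $b_0$ is real. The series $\sum c_ne^{in\omega}$ is then even in $\omega$, and it is the transform of a finite measure. By \eqref{eq:exp0} and Lemma \ref{le:rough}, the dyadic pieces of its difference from $m$ have multiplier norms $O(\lambda^{-1/2})$, which are again summable.
\end{proof}

Two questions remain, neither of which affects the order $\rho(s)$. At $s=\sigma$, summing the estimates in the proof of Theorem \ref{th:upper} gives the bound $Ch^\kappa\log(2/h)\norm f_{L^{\sigma,p}}$. For $p\neq2$ outside the range of Proposition \ref{pr:end}, we have not decided whether a logarithm is needed there. The logarithm in Theorem \ref{th:lower} comes only from the random signs in Lemma \ref{le:III}, and we expect that a deterministic construction would remove it.

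\begin{conjecture}
Theorem \ref{th:lower} holds without the logarithmic factor when $\Phi$ is critical, $p=1$, and $s<\sigma$.
\end{conjecture}

\end{document}
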